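\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\VCG}{\operatorname{VCG}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\RSOP}{\operatorname{RSOP}}
\newcommand{\MAXV}{\operatorname{MAXV}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\rd}[1]{\lfloor #1\rfloor_\Gamma}

\title{Constant-Competitive Random Sampling Auctions for Many Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a single digital good, random sampling earns a constant fraction of the revenue of the best price that does not exceed the Vickrey price. For several goods, earlier guarantees lose a logarithmic factor or an additive term that grows with the number of goods. We remove both losses for unit-demand bidders with arbitrary values. Our benchmark is the best envy-free pricing that does not exceed the Vickrey prices, which for one good is the standard benchmark. We give a truthful sampling auction that is $22$-competitive for any number $m$ of digital goods, and $64$-competitive for arbitrary supplies. A discounted form of the random sampling optimal price auction is asymptotically optimal. We also show that the constant ratio does not survive two natural extensions. If the benchmark may withhold goods, the optimal ratio is $(1+o(1))\ln m$. For gross substitutes, and for every larger class of monotone valuations, it is $\Theta(\log m)$.
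\end{abstract}

\section{Introduction}

A prior-free auction must earn good revenue on every input, with no distribution to guide its prices. Random sampling is the standard way to build one: the bidders are split at random, and each side faces prices learned from the other. For one good this method is well understood. Much of its appeal, however, is that it makes sense in richer markets, and there the known guarantees are much weaker.

This paper studies the basic market with many goods. A seller has $m$ different goods, each in limited or unlimited supply. Every bidder wants at most one good and has a private value for each. We ask whether a truthful auction can always earn a constant fraction of the revenue of the best prices, with a constant that does not depend on $m$.

Some restriction on ``the best prices'' is needed even for one good, since no truthful auction can extract the value of a lone high bidder. The standard benchmark therefore allows only prices up to the second highest bid, that is, up to the Vickrey price. We use the same rule for many goods: each price may be at most the price of that good in the Vickrey auction for one copy of every good. This benchmark is at least half the revenue of any envy-free pricing that sells two or more copies of every good. It is also at least the unrestricted envy-free optimum for the market without the (at most $m$) Vickrey winners.

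The obstacle is overfitting. A sample must determine $m$ prices, which may lie on very different scales, and a small change in a low price can divert a bidder who would have paid a high one. We give each price vector a score with one term per scale $t$, designed so that this term ignores all prices below $t$. A good then enters the union bound only at scales below its own Vickrey price. Summed over all scales, the overfitting is at most a constant times the sum of the Vickrey prices. That sum is the revenue of another truthful auction, so mixing the two auctions cancels the error.

\paragraph{Related work.}
The random sampling optimal price auction ($\RSOP$) for one digital good is due to Goldberg, Hartline and Wright \cite{GHW}. Feige et al.\ \cite{FFHK} bounded its competitive ratio by $15$, and Alaei, Malekian and Srinivasan \cite{AMS} by $4.68$. Chen, Gravin and Lu \cite{CGL14} showed that the best ratio of any auction is about $2.42$, matching the bound in \cite{GHKSW}. Constant ratios are also known for single-parameter feasibility constraints \cite{DHY,CGL15} and for one good with externalities \cite{GL}.

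Sampling auctions for several digital goods were introduced by Goldberg and Hartline \cite{GH} and generalized by Balcan et al.\ \cite{BBHM}. Their guarantees apply when the optimal revenue exceeds the highest value by a factor at least linear in $m$. Without such an assumption, the envy-free pricing work of Guruswami et al.\ \cite{GHKKKM} and the random single price of Balcan, Blum and Mansour \cite{BBM} lose factors logarithmic in the size of the market or in the range of the values. Constant ratios are known in expectation when values are drawn independently from regular distributions \cite{DHKN,RTY}. We know of no earlier worst-case constant ratio for unit-demand bidders and arbitrarily many goods.

We borrow several ideas. From \cite{AMS} we take the approach of averaging over the imbalance of the partition instead of conditioning on a balanced one. Geometric price grids with a union bound at each scale appear in auctions for ordered bidders \cite{LR,KLR,BKX}, whose benchmark also caps prices at the second highest bid. Discounting prices to make choices robust is an idea of Nisan, used in \cite{CHK,BBHM}. Reserve prices in assignment markets are used as in \cite{GHKKKM}, and we mix auctions as in the decomposition lemma of \cite{CGL15}.

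\paragraph{Results.}
Let $\OPT$ be the benchmark above and $V$ the sum of the Vickrey prices.
\begin{enumerate}[I.]
\item \textbf{Constant ratio:} There is a universally truthful auction that, for every number of goods, earns
\begin{itemize}
\item at least $\OPT/22$ for digital goods;
\item at least $\OPT/64$ for arbitrary supplies (Theorem~\ref{thm:basic}).
\end{itemize}
\item \textbf{Large markets:} For arbitrary supplies, a discounted form of $\RSOP$ earns at least $(1-\varepsilon)\OPT-O(\varepsilon^{-3}\log\frac1\varepsilon)\,V$ (Theorem~\ref{thm:large}).
\item \textbf{Upper bound:} If the benchmark may choose which goods to offer, the best competitive ratio is $(1+o(1))\ln m$. This holds even when every offered good must sell any fixed number $d\ge2$ of copies (Theorem~\ref{thm:withhold}).
\item \textbf{Combinatorial valuations:} Against item prices that sell every good at least twice, the best ratio is $\Theta(\log m)$ for every class between scaled matroid rank functions and all monotone valuations (Theorem~\ref{thm:comb}).
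\end{enumerate}
All proofs are free of computer calculation. Our auctions optimize over price vectors, and we do not claim that they run in polynomial time. We also do not determine the best constant in~I, which for digital goods lies between the single-good bound of about $2.42$ and $22$.

\section{Preliminaries}

There is a set $N$ of $n$ bidders and there are $m$ goods. Good $j$ has an integer supply $c_j\ge1$, and bidder $i$ values it at $v_{ij}\ge0$. The goods are \emph{digital} if $c_j\ge n$ for all $j$. An \emph{option} is a good or the null option $0$, which has value $0$, price $0$ and unlimited supply. An \emph{allocation} $x$ gives each bidder one option, within the supplies. For a price vector $p\ge0$ let
\[
u_i(p)=\max_{0\le j\le m}(v_{ij}-p_j).
\]
An outcome $(p,x)$ is \emph{envy-free} if $x(i)$ attains $u_i(p)$ for every $i$. Its revenue is $\sum_i p_{x(i)}$.

We use the following classical facts about assignment markets \cite{SS,Dem,Leo}.

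\begin{fact}\label{fact}
Fix $S\subseteq N$, integer supplies $k\ge0$ and reserve prices $r\ge0$. Let $W_S(r)$ be the maximum of $\sum_{i\in S}(v_{i,x(i)}-r_{x(i)})$ over allocations within $k$. Then
\begin{equation}\label{eq:dual}
W_S(r)=\min_{\pi\ge r}\Big\{\sum_j k_j(\pi_j-r_j)+\sum_{i\in S}u_i(\pi)\Big\},
\end{equation}
and there is a coordinatewise least minimizer $\pi(S,k,r)$. The auction $\VCG(S,k,r)$, which picks a maximizing allocation and charges these prices, is truthful and individually rational. Its outcome is envy-free, and every good priced above its reserve sells all $k_j$ copies.
\end{fact}

\begin{definition}[Vickrey prices]
The \emph{Vickrey auction} is $\VCG(N,\mathbf 1,0)$. The \emph{Vickrey prices} of $S$ are $b^S=\pi(S,\mathbf 1,0)$. We write $b=b^N$ and $V=\sum_j b_j$, so $V$ is the revenue of the Vickrey auction.
\end{definition}

\begin{definition}[$\OPT$]
$\OPT$ is the maximum revenue of an envy-free outcome $(p,x)$ with $p\le b$. We fix an outcome $(p^*,x^*)$ that attains it.
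\end{definition}

For one digital good with bids $v_1\ge v_2\ge\cdots$ we have $b=v_2$ and $\OPT=\max_{\ell\ge2}\ell v_\ell$, the benchmark of \cite{GHKSW,AMS}. For many goods, $\OPT$ dominates the other natural generalizations that follow.

\begin{proposition}\label{prop:bench}
$\OPT$ is at least each of the following:
\begin{enumerate}[(a)]
\item the revenue of $\VCG(N,k,0)$, for any supplies $\mathbf 1\le k\le c$;
\item half the revenue of any envy-free outcome that sells at least two copies of every good;
\item the revenue of any envy-free outcome, at unrestricted prices, for the bidders who lose the Vickrey auction.
\end{enumerate}
\end{proposition}

\paragraph{Assumptions.}
An auction is \emph{$\beta$-competitive} with a benchmark if its expected revenue is at least $1/\beta$ times the benchmark on every input. Our auctions are individually rational and universally truthful, that is, truthful for every outcome of their coins. Our impossibility results apply to all individually rational auctions that are truthful in expectation. Posted-price guarantees hold however bidders break ties.

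\paragraph{Notation.}
Each bidder joins $A$ or $B$ independently with probability $1/2$. The name of an auction also denotes its revenue. We write $\wedge$ and $\vee$ for coordinatewise minimum and maximum, and $\varphi=(1+\sqrt5)/2$.

We will use the following five lemmas. They and Proposition~\ref{prop:bench} are proved in Appendix~\ref{app}.

\begin{lemma}[Monotonicity]\label{lem:mono}
$\pi(S,k,r)$ is nondecreasing in $S$ and $r$, and nonincreasing in $k$. In particular $b^S\le b$, and $\pi(S,k,r)\le b^S$ whenever $k\ge\mathbf 1$ and $r\le b^S$.
\end{lemma}

The prices $b^A$ can be far below $b$. For example, if $m+1$ bidders value every good at $1$, then $b=\mathbf 1$, but $b^S=0$ for every proper subset $S$. The next lemma shows that using the lower cap nevertheless changes the utilities of the sample very little.

\begin{lemma}[Capping]\label{lem:cap}
Let $S\subseteq N$, $p\le b$ and $g_i=u_i(p\wedge b^S)-u_i(p)$. Then $g_i\ge0$ and $\sum_{i\in S}g_i\le V$.
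\end{lemma}

\begin{lemma}[Discounting]\label{lem:disc}
Let $p\ge0$ and $0<\alpha<1$. Let $x$ be any allocation to a set $X\subseteq S$ within supplies $k$, and let $e_i=u_i(p)-(v_{i,x(i)}-p_{x(i)})$. Then
\[
\VCG(S,k,\alpha p)\ \ge\ \alpha\sum_{i\in X}\Big(p_{x(i)}-\frac{e_i}{1-\alpha}\Big).
\]
\end{lemma}

\begin{lemma}[One copy fewer]\label{lem:fewer}
Suppose that an envy-free outcome $(p,x)$ sells $n_j$ copies of good $j$, and let $k_j=\max(n_j-1,0)$. Then $\VCG(N,k,0)\ge\sum_j k_jp_j$.
\end{lemma}

\begin{lemma}[Balance]\label{lem:bal}
Let $\lambda\ge1$ and $\gamma>1$ satisfy $\gamma+\gamma^{-\lambda}\le2$; one such pair is $(\lambda,\gamma)=(2,\varphi)$. The families below are finite, nonempty and independent of the partition.
\begin{enumerate}[(a)]
\item For a family $\mathcal C$ of subsets of $N$,
\[
\E\max_{C\in\mathcal C}\big(|A\cap C|-\lambda|B\cap C|\big)\le\log_\gamma|\mathcal C|.
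\]
\item Let $\mathcal G$ be a family of bipartite graphs, where $G$ joins $N$ to a set $T_G$ of goods. Let $\mu(S,G)$ be the largest number of bidders in $S$ that can be assigned goods along edges of $G$, within fixed supplies. Then
\[
\E\max_{G\in\mathcal G}\big(\mu(A,G)-\lambda\mu(B,G)\big)\le\log_\gamma\sum_{G\in\mathcal G}2^{|T_G|}.
\]
\end{enumerate}
\end{lemma}

\section{The Basic Lower Bound}\label{sec:basic}

This section proves our main result, for the sampling auction $\RS$ defined below.

\begin{theorem}\label{thm:basic}
For all $n$, $m$ and all values,
\begin{align*}
\OPT&\le 12.5\,\E[\RS]+9.5\,V &&\text{for digital goods,}\\
\OPT&\le 50\,\E[\RS]+14\,V &&\text{for arbitrary supplies.}
\end{align*}
Consequently, a random choice between $\RS$ and the Vickrey auction is $22$-competitive in the first case and $64$-competitive in the second.
\end{theorem}

We first define the score that $\RS$ maximizes. We then show that the score on $B$ is collected as revenue, that $A$ has prices with a high score, and that no admissible prices score much better on $A$ than on $B$.

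\subsection{The auction}

Draw $\theta$ uniformly from $[0,1)$ and let $\Gamma=\{2^{\ell+\theta}:\ell\in\mathbb Z\}$. For $z>0$ let $\rd z$ be the largest element of $\Gamma$ not exceeding $z$, and let $\rd z=0$ for $z\le0$. With $\rho=\int_0^1 2^{-y}dy=1/(2\ln2)$, we have
\begin{equation}\label{eq:grid}
\rd z=\sum_{t\in\Gamma,\ t\le z}\frac t2,\qquad \E_\theta\rd z=\rho\max(z,0).
\end{equation}
A \emph{grid vector} is a vector $q\in(\Gamma\cup\{0\})^m$. As with prices, $q_0=0$.

\begin{definition}[Score]
Let $q$ be a grid vector and $t\in\Gamma$. Bidder $i$ is \emph{$t$-committed} to good $j$ if $q_j\ge t$ and
\[
v_{ij}-q_j/3>v_{ij'}\qquad\text{for every option $j'$ with }q_{j'}<t.
\]
Let $\mu_t(S,q)$ be the largest number of bidders in $S$ that can be assigned, within the supplies $c$, goods to which they are $t$-committed. The \emph{score} of $q$ on $S$ is
\[
Q_S(q)=\sum_{t\in\Gamma}\frac t2\,\mu_t(S,q).
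\]
\end{definition}

A committed bidder prefers $j$ at price $q_j/3$ to every option below the threshold, even if those options are free. Hence $t$-commitment depends only on the \emph{$t$-truncation} of $q$, the vector obtained by setting all entries below $t$ to zero. Two vectors with the same $t$-truncation have scores within $nt$ of each other. So $Q_S$ is continuous on grid vectors, and it attains its maximum on the compact set of grid vectors below any given cap.

\begin{definition}[$\RS$]
Draw $\theta$ and $(A,B)$. Let $q^A$ be the lexicographically largest maximizer of $Q_A(q)$ over grid vectors $q\le b^A$. Visit the bidders of $B$ in a fixed order, and give each her favorite remaining option at prices $q^A/3$. If the goods are digital, also do the same with $A$ and $B$ exchanged.
\end{definition}

No bidder can affect the prices or the options that she faces, so $\RS$ is universally truthful.

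\subsection{The analysis}

\begin{lemma}\label{lem:sale}
Posting $q/3$ to $B$ earns at least $Q_B(q)/3$ for digital goods, and at least $Q_B(q)/6$ for arbitrary supplies.
\end{lemma}
\begin{proof}
Let $s_t$ be the number of copies sold of goods with $q_j\ge t$. By \eqref{eq:grid}, the revenue is $\frac13\sum_t\frac t2s_t$. Suppose that $i$ is $t$-committed to $j$ and that $j$ is available on her turn. Her choice $j'$ satisfies $v_{ij'}\ge v_{ij'}-q_{j'}/3\ge v_{ij}-q_j/3$, so $q_{j'}\ge t$. For digital goods this gives $s_t\ge\mu_t(B,q)$.

In general, take an assignment that attains $\mu_t(B,q)$. For each of its pairs $(i,j)$, either $i$ buys a good with $q_{j'}\ge t$, or $j$ sells out. There are at most $s_t$ pairs of each kind, so $s_t\ge\mu_t(B,q)/2$.
\end{proof}

\begin{lemma}\label{lem:score}
$\E[Q_A(q^A)]\ge\rho\,(\OPT/3-V)$.
\end{lemma}
\begin{proof}
Let $p'=p^*\wedge b^A$ and $g_i=u_i(p')-u_i(p^*)$. Let $q\le b^A$ be the grid vector with $q_j=\rd{p'_j}$. Take $i\in A$, put $j=x^*(i)$, and let $t\in\Gamma$ satisfy
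\begin{equation}\label{eq:t}
t\le\tfrac23p^*_j-g_i.
\end{equation}
We claim that $i$ is $t$-committed to $j$ under $q$. First, $u_i(p')\ge v_{ij}-p'_j=u_i(p^*)+p^*_j-p'_j$. Hence $p'_j\ge p^*_j-g_i\ge t$, and so $q_j\ge t$. Second, if $q_{j'}<t$ then $p'_{j'}<t$, and
\begin{align*}
v_{ij'}&<u_i(p')+t &&\text{by definition of $u_i$}\\
&\le u_i(p^*)+\tfrac23p^*_j &&\text{by \eqref{eq:t}}\\
&=v_{ij}-p^*_j/3 &&\text{because $(p^*,x^*)$ is envy-free}\\
&\le v_{ij}-q_j/3.
\end{align*}
This proves the claim. Since $x^*$ respects the supplies, $\mu_t(A,q)$ is at least the number of bidders in $A$ that satisfy \eqref{eq:t}. By \eqref{eq:grid} and Lemma~\ref{lem:cap},
\[
\E_\theta[Q_A(q^A)]\ \ge\ \E_\theta\sum_{i\in A}\rd{\tfrac23p^*_{x^*(i)}-g_i}\ \ge\ \rho\Big(\frac23\sum_{i\in A}p^*_{x^*(i)}-V\Big).
\]
The last sum has expectation $\OPT/2$ over the partition.
\end{proof}

The next lemma is where the dependence on $m$ disappears.

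\begin{lemma}\label{lem:dev}
Let $D$ be the maximum of $Q_A(q)-2Q_B(q)$ over grid vectors $q\le b$. Then $\E[D]\le2.161\,\rho V$ for digital goods, and $\E[D]\le3.345\,\rho V$ for arbitrary supplies.
\end{lemma}
\begin{proof}
Fix $\theta$, and let $\sigma_j(t)=|\Gamma\cap[t,b_j]|$. We have
\[
D\le\sum_{t\in\Gamma}\frac t2\,D_t,\qquad\text{where}\quad D_t=\max_{q\le b}\big(\mu_t(A,q)-2\mu_t(B,q)\big).
\]
The grid vectors $q\le b$ have $\prod_j(1+\sigma_j(t))$ distinct $t$-truncations, and this family does not depend on the partition.

For digital goods, $\mu_t(S,q)=|S\cap C|$, where $C$ is the set of bidders who are $t$-committed to some good. Lemma~\ref{lem:bal}(a) gives $\E[D_t]\le\sum_j\log_\varphi(1+\sigma_j(t))$. The threshold with $\sigma_j(t)=s\ge1$ is $t=2^{1-s}\rd{b_j}$. Therefore
\[
\E[D\mid\theta]\le\sum_j\rd{b_j}\sum_{s\ge1}2^{-s}\log_\varphi(1+s).
\]
Jensen's inequality, applied to the terms with $s\ge2$, bounds the inner sum by $\frac12\log_\varphi2+\frac12\log_\varphi4<2.161$.

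For arbitrary supplies, apply Lemma~\ref{lem:bal}(b) to the graphs of $t$-commitments, with $T_G=\{j:q_j\ge t\}$. Here $\sum_G2^{|T_G|}\le\prod_j(1+2\sigma_j(t))$. The inner sum becomes $\sum_{s\ge1}2^{-s}\log_\varphi(1+2s)$, which by Jensen's inequality is at most $\log_\varphi5<3.345$.

In both cases we finish with $\E_\theta\sum_j\rd{b_j}=\rho V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
By Lemma~\ref{lem:mono}, $q^A\le b^A\le b$. Hence $Q_B(q^A)\ge(Q_A(q^A)-D)/2$. For digital goods both sides are served, and Lemmas~\ref{lem:sale}--\ref{lem:dev} give
\[
\E[\RS]\ge2\cdot\frac13\cdot\frac\rho2\Big(\frac{\OPT}3-3.161\,V\Big)\ge\frac\rho9\,(\OPT-9.5\,V).
\]
For arbitrary supplies they give
\[
\E[\RS]\ge\frac16\cdot\frac\rho2\Big(\frac{\OPT}3-4.345\,V\Big)\ge\frac\rho{36}\,(\OPT-14\,V).
\]
Since $9/\rho=18\ln2<12.5$, both inequalities of the theorem follow. Finally, run $\RS$ with probability $12.5/22$ in the first case and $50/64$ in the second, and otherwise run the Vickrey auction, which earns $V$.
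\end{proof}

\section{The Large-Market Lower Bound}

The score of Section~\ref{sec:basic} was chosen to keep the constants small. We now show that the obvious generalization of $\RSOP$, with a small discount, earns almost all of $\OPT$ whenever $\OPT$ is large compared with $V$.

\begin{definition}[$\RSOP_\delta$]
Let $p^A$ be the prices of a revenue-maximizing envy-free outcome for $A$, with supplies $\lceil c/2\rceil$ and prices at most $b^A$. Run $\VCG(B,\lfloor c/2\rfloor,(1-\delta)p^A)$. Do the same with $A$ and $B$ exchanged.
\end{definition}

This auction respects the supplies and is universally truthful. When the supplies are too large to bind, it simply posts each side's discounted optimal prices to the other side.

\begin{theorem}\label{thm:large}
For $0<\delta\le1/10$ and arbitrary supplies,
\[
\E[\RSOP_\delta]\ge(1-10\delta)\OPT-O\big(\delta^{-3}\log(1/\delta)\big)\,V,
\]
where the implied constant is absolute.
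\end{theorem}

The dependence on the accuracy is worse than in \cite{BBHM}. In exchange, limited supplies are allowed, and $m$ times the highest value is replaced by $V$, which is never larger and can be arbitrarily smaller. Let $R_A$ be the revenue of the outcome that defines $p^A$. We first bound $R_A$, and then compare it with the revenue from $B$.

\begin{lemma}\label{lem:RA}
$\E[R_A]\ge(1-\delta)^2\OPT/2-2V/\delta$.
\end{lemma}
\begin{proof}
Let $x^*$ sell $n_j$ copies of good $j$, of which $n_j^A$ go to $A$. Form $X\subseteq A$ by keeping $\min(n_j^A,\lceil c_j/2\rceil)$ of these buyers for each $j$. Since $n_j\le c_j$, the expected number kept is at least
\[
\frac{n_j}2-\frac12\E\Big|n_j^A-\frac{n_j}2\Big|\ \ge\ \frac{n_j}2-\frac{\sqrt{n_j}}4\ \ge\ (1-\delta)\frac{n_j}2-\frac1\delta.
\]
As $\sum_jp^*_j\le V$, we get $\E\sum_{i\in X}p^*_{x^*(i)}\ge(1-\delta)\OPT/2-V/\delta$.

Let $p'=p^*\wedge b^A$ and $g_i=u_i(p')-u_i(p^*)$. By Lemma~\ref{lem:mono}, the outcome of $\VCG(A,\lceil c/2\rceil,(1-\delta)p')$ has prices at most $b^A$, so its revenue is at most $R_A$. Apply Lemma~\ref{lem:disc} to $p'$ and the allocation $x^*$ on $X$. For $j=x^*(i)$ we have $e_i=g_i-(p^*_j-p'_j)$, so $p'_j-e_i/\delta\ge p^*_j-g_i/\delta$. By Lemma~\ref{lem:cap},
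\[
R_A\ge(1-\delta)\sum_{i\in X}p^*_{x^*(i)}-V/\delta.
\]
Taking expectations completes the proof.
\end{proof}

For the rest of this section let $\eta=\delta^2$ and $\Gamma=\{(1+\eta)^\ell:\ell\in\mathbb Z\}$, with grid vectors and rounding defined accordingly. Call a pair $(i,j)$ \emph{acceptable} under a grid vector $q$ if $q_j>0$ and
\[
v_{ij}-q_j\ge v_{ij'}-(1+\eta)\max(q_{j'},\eta q_j)\qquad\text{for every option }j'.
\]
Let $P_S(q)$ be the maximum of $\sum_iq_{x(i)}$ over assignments of bidders in $S$ that use acceptable pairs and respect the supplies $\lceil c/2\rceil$.

\begin{lemma}\label{lem:bracket}
Let $q$ be $p^A$ rounded down to the grid. Then $P_A(q)\ge R_A/(1+\eta)$, and the revenue from $B$ is at least $(1-5\delta)P_B(q)-V$.
\end{lemma}
\begin{proof}
We have $q\le p^A\le(1+\eta)q$. If $j$ attains $u_i(p^A)$ and $p^A_j>0$, then $v_{ij}-q_j\ge u_i(p^A)\ge v_{ij'}-(1+\eta)q_{j'}$ for all $j'$. So $(i,j)$ is acceptable, which proves the first claim.

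For the second, take an assignment that attains $P_B(q)$. Remove at most one buyer of each good so that it fits within $\lfloor c/2\rfloor$. This loses at most $\sum_jq_j\le V$. Apply Lemma~\ref{lem:disc} with $p=(1+\eta)p^A$ and $\alpha=(1-\delta)/(1+\eta)$. An acceptable pair $(i,j)$ satisfies
\[
u_i(p)\le u_i((1+\eta)q)\le v_{ij}-q_j+(1+\eta)\eta q_j.
\]
Since $p_j\le(1+\eta)^2q_j$, we get $e_i\le(3\eta+2\eta^2)q_j\le4\delta^2q_j$. As $1-\alpha\ge\delta$, the pair contributes at least $\alpha(p_j-4\delta q_j)\ge(1-5\delta)q_j$.
\end{proof}

\begin{lemma}\label{lem:dev2}
Let $\lambda=1/(1-2\delta)$. Over grid vectors $q\le b$,
\[
\E\sup_q\big(P_A(q)-\lambda P_B(q)\big)\le2\delta^{-3}\ln(3+2\delta^{-2})\,V.
\]
\end{lemma}
\begin{proof}
For $t\in\Gamma$, let $G_t(q)$ be the graph of acceptable pairs on the goods with $q_j\ge t$, and let $w_t=t-t/(1+\eta)$. The sets of copies that can be assigned simultaneously form a transversal matroid. The greedy algorithm therefore gives
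\[
P_S(q)=\sum_{t\in\Gamma}w_t\,\mu(S,G_t(q)).
\]
The graph $G_t(q)$ depends only on the entries of $q$ that are at least $\eta t$. With $\sigma_j(z)=|\Gamma\cap[z,b_j]|$, the sum of $2^{|T_G|}$ over the possible graphs is thus at most $\prod_j(1+2\sigma_j(\eta t))$.

We may use $\gamma=1+\delta$ in Lemma~\ref{lem:bal}(b), because $\gamma^\lambda\ge1+\lambda\delta\ge1/(1-\delta)$. Since $\ln\gamma\ge\delta/2$, the expectation in the statement is at most
\[
\frac2\delta\sum_j\sum_{t\in\Gamma}w_t\ln(1+2\sigma_j(\eta t))\ \le\ \frac2{\delta\eta}\sum_j\int_0^{b_j}\ln(1+2\sigma_j(z))\,dz.
\]
Here we used that $\sigma_j$ is nonincreasing and that $w_t$ is the length of $(t/(1+\eta),t]$. Finally, $\int_0^{b_j}\sigma_j(z)\,dz=\sum_{t\in\Gamma,\,t\le b_j}t\le b_j(1+\eta)/\eta$. By Jensen's inequality, the $j$th integral in the display is at most $b_j\ln(3+2/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
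The vector $q$ of Lemma~\ref{lem:bracket} satisfies $q\le b^A\le b$. By Lemmas~\ref{lem:RA}--\ref{lem:dev2}, the expected revenue from $B$ is at least
\[
\frac{(1-5\delta)(1-2\delta)(1-\delta)^2}{1+\delta^2}\cdot\frac{\OPT}2-O\big(\delta^{-3}\log(1/\delta)\big)\,V.
\]
The first factor is at least $1-10\delta$, and the same bound holds for $A$.
\end{proof}

\section{An Upper Bound When Goods May Be Withheld}

Parts (a) and (b) of Proposition~\ref{prop:bench} require every good to be on sale. We now determine the cost of dropping this requirement, for digital goods. Let $\OPT_d$ be the maximum revenue of an envy-free outcome in which each good sells either no copies or at least $d$. Let $\MAXV$ be the maximum of $\VCG(N,k,0)$ over all $k\in\{0,\dots,n\}^m$. For $m=1$, $\OPT_2$ and $\MAXV$ are the two benchmarks of \cite{CGL14}.

\begin{theorem}\label{thm:withhold}
There is a universally truthful auction that is $(\ln m+24)$-competitive with both $\OPT_2$ and $\MAXV$. For each fixed $d\ge2$, no auction has a ratio better than $(1-o(1))\ln m$ against $\OPT_d$, or against $\MAXV$, as $m\to\infty$.
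\end{theorem}

Let $h_i$ be the highest value of bidder $i$. Number the bidders so that $h_1\ge h_2\ge\cdots$, with $h_i=0$ for $i>n$. The revenue $U_\ell=\ell h_{\ell+1}$ can be earned truthfully: let the top $\ell$ bidders take their favorite goods at price $h_{\ell+1}$.

For the impossibility we use equal revenue distributions, as in \cite{GHKSW}, together with the following consequence of Myerson's payment identity \cite{Mye}.

\begin{fact}\label{fact:mye}
Suppose that a bidder's valuation is $z\cdot f$, where $f$ is fixed and takes values in $[0,a]$, and $z\ge0$ is independent of the other bids. In any individually rational auction that is truthful in expectation, her expected payment is at most $a\cdot\sup_y y\Prob[z\ge y]$.
\end{fact}

\begin{proof}[Proof of the guarantee in Theorem~\ref{thm:withhold}]
Both benchmarks are revenues of envy-free outcomes in which nobody pays more than $h_2$. For $\OPT_2$ this is because each good that is sold has two buyers. For $\MAXV$ it is because a VCG payment is at most the bidder's own value and at most the highest value of the other bidders.

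In such an outcome, the losers of the Vickrey auction pay at most $\OPT$ by Proposition~\ref{prop:bench}(c). Its at most $m$ winners pay at most
\[
h_2+\sum_{i=2}^mh_i=U_1+\sum_{\ell=1}^{m-1}\frac{U_\ell}\ell.
\]
Mix the auction of Theorem~\ref{thm:basic}, with weight $22$, and the auctions that earn $U_\ell$, with the weights just displayed. The total weight is at most $24+\ln m$.
\end{proof}

\begin{proof}[Proof of the impossibility in Theorem~\ref{thm:withhold}]
Fix $d$ and a small $\varepsilon>0$, and let $n\to\infty$. Put $a=1+\varepsilon$, $L=\lfloor(1-\varepsilon)\log_an\rfloor$ and $n_\ell=na^{-\ell}$. Each bidder independently draws a \emph{level}, which is at least $\ell$ with probability $a^{-\ell}$ for $\ell=0,1,\dots$. For each $\ell<L$ there are $Cn$ goods of \emph{type} $\ell$, where the constant $C$ is chosen below. Each bidder \emph{likes} each good of type $\ell$ with probability $1/n_\ell$, independently of everything else. A bidder of level $\ell$ has value $a^\ell$ for the goods she likes and $0$ for the rest. By Fact~\ref{fact:mye}, every auction has expected revenue at most $n$.

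Let $N_\ell$ be the set of bidders of level $\ell$. For $\ell<L$ we have $n_\ell\ge n^\varepsilon$. By Chernoff bounds, with probability $1-o(1)$ the following holds for all $\ell<L$: we have $|N_\ell|\ge(1-\varepsilon)(1-1/a)n_\ell$, and at most $2n_\ell$ bidders have a level above $\ell$. Fix such levels.

Let $Y\subseteq N_\ell$ with $|Y|\ge\varepsilon|N_\ell|$. Call a good of type $\ell$ \emph{useful} for $Y$ if it is liked by at least $d$ members of $Y$ and by no bidder of level above $\ell$. These two events are independent. The first has probability bounded away from zero, because $|Y|=\Omega(n_\ell)$. The second has probability at least $(1-1/n_\ell)^{2n_\ell}\ge e^{-4}$. So each good of type $\ell$ is useful with probability at least some $\kappa=\kappa(\varepsilon,d)>0$. Take $C=\lceil1/\kappa\rceil$. There are at most $2^n$ sets $Y$ over all levels, so with probability at least $1-2^ne^{-n}$ each of them has a useful good.

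Now treat each level $\ell<L$ as follows. While the set $Y$ of unserved bidders in $N_\ell$ has size at least $\varepsilon|N_\ell|$, pick a good that is useful for $Y$, price it at $a^\ell$, and sell it to all members of $Y$ who like it. No good is picked twice. Give the remaining goods prohibitive prices. Every buyer has utility zero, and no bidder has positive utility for any good, so the outcome is envy-free. Each good that is sold has at least $d$ buyers. Hence, with probability $1-o(1)$,
\[
\OPT_d\ge\sum_{\ell<L}(1-\varepsilon)|N_\ell|a^\ell\ge(1-\varepsilon)^2(1-1/a)\,nL=(1-O(\varepsilon))\,n\ln n.
\]
Given $m$, take the largest $n$ with $CnL\le m$ and add worthless goods. Then $\ln n=(1-o(1))\ln m$, and the claim for $\OPT_d$ follows as $\varepsilon\to0$. Lemma~\ref{lem:fewer} gives $\MAXV\ge(1-1/d)\OPT_d$, and $d$ is arbitrary, which proves the claim for $\MAXV$.
\end{proof}

\section{Combinatorial Valuations}

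In this section the goods are digital, and bidder $i$ has a monotone valuation $v_i$ on bundles, with $v_i(\emptyset)=0$. At item prices $p$ she \emph{demands} the bundles $X$ that maximize $v_i(X)-p(X)$, where $p(X)=\sum_{j\in X}p_j$. Let $\OPT^{\rm c}$ be the maximum revenue over item prices and choices of demanded bundles such that every good is sold at least twice. For unit-demand bidders, Theorem~\ref{thm:basic} and Proposition~\ref{prop:bench}(b) give a constant ratio against pricings that sell every good twice. Here this fails already for scaled matroid rank functions, which are gross substitutes.

\begin{theorem}\label{thm:comb}
For monotone valuations there is a universally truthful auction that is $O(\log m)$-competitive with $\OPT^{\rm c}$. Every auction has ratio $\Omega(\log m)$, even when each valuation is a multiple of a matroid rank function.
\end{theorem}

We define $h_i$ and $U_\ell$ as before, with $h_i$ now the value of the bundle of all goods.

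\begin{proof}[Proof of the guarantee]
Delete from $A$ its $m$ bidders with the largest $h_i$, and call the remaining set $A'$. Let $p^A$ be item prices that maximize the revenue from $A'$, with ties among bundles resolved in the seller's favor, and let $R$ be this revenue. Post $p^A/2$ to $B$, and call the resulting revenue $\Rev_B$. Lowering a price to the largest $h_i$ in $A'$ leaves all demanded bundles demanded. So we can choose $p^A$, as a function of $A'$ alone, to lie in $[0,H]^m$, where $H=h_{m+1}$.

In the outcome that defines $\OPT^{\rm c}$, every good bought by bidder $1$ has another buyer. So the other bidders pay at least $\OPT^{\rm c}/2$, and
\begin{equation}\label{eq:R}
\E[R]\ge\frac{\OPT^{\rm c}}4-\sum_{i=2}^{m+1}h_i=\frac{\OPT^{\rm c}}4-\sum_{\ell=1}^m\frac{U_\ell}\ell.
\end{equation}

We next bound $R$, assuming $H>0$ since otherwise $R=0$. For $s\ge1$ put $t_s=2^{-s}H$, and divide $[0,H]^m$ into $(6m2^s)^m$ cubes of side $t_s/(6m)$. For such a cube $Z$, let $C(Z)$ be the set of bidders who demand a bundle of price at least $t_s$ at some point of $Z$.

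If $p\in Z$, then every $i\in C(Z)$ pays at least $t_s/4$ at prices $p/2$. Indeed, let her demand $X$ at $\tilde p\in Z$ with $\tilde p(X)\ge t_s$, and let her demand $Y$ at $p/2$. Adding the two optimality conditions gives $\tilde p(Y)-p(Y)/2\ge\tilde p(X)-p(X)/2$. Since $\|p-\tilde p\|_1\le t_s/6$, we obtain $p(Y)/2+t_s/6\ge t_s/2-t_s/12$, as required.

Let $Z_s$ be the cube at scale $s$ that contains $p^A$. A bidder in $A'$ who pays $y\le H$ lies in $C(Z_s)$ whenever $t_s\le y$, and these $t_s$ sum to at least $y$. A bidder in $B$ who pays $y$ lies in $C(Z_s)$ only if $t_s\le4y$, and these $t_s$ sum to at most $8y$. Therefore
\[
R\le\sum_st_s|A\cap C(Z_s)|\qquad\text{and}\qquad\sum_st_s|B\cap C(Z_s)|\le8\Rev_B.
\]
Applying Lemma~\ref{lem:bal}(a) at each scale,
\[
\E[R]\le16\,\E[\Rev_B]+\sum_{s\ge1}t_s\,m\log_\varphi(6m2^s)=16\,\E[\Rev_B]+U_m\log_\varphi(24m).
\]
Together with \eqref{eq:R}, this bounds $\OPT^{\rm c}$ by a nonnegative combination of revenues of truthful auctions, with total weight $O(\log m)$. Mix the auctions with those weights.
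\end{proof}

The impossibility uses matroids built from many nearly disjoint sets, in the spirit of Balcan and Harvey \cite{BH}.

\begin{proof}[Proof of the impossibility]
Let $K$ be large and $n=4^K$. Consider words of length $3Kn$ over an alphabet of size $9K^2$. A random word agrees with a fixed one in $n$ or more positions with probability at most $\binom{3Kn}n(9K^2)^{-n}<K^{-n}$. So we can greedily choose one word for each $z\in\{1,\dots,K\}^n$ such that any two agree in fewer than $n$ positions.

The goods are the $m=27K^3n$ pairs (position, symbol), so each word is a set of goods. Split the positions into $K$ blocks of size $3n$. Let $G^z_\ell$ be the part of word $z$ in block $\ell$, and let $G^z_{<\ell}$ be its part in the earlier blocks. For $i=1,\dots,n$, call a set $I$ \emph{independent for $i$} if
\[
|I|\le3n\qquad\text{and}\qquad|I\cap G^z_{<z_i}|\le2n\quad\text{for all }z.
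\]
These sets form a matroid. Let $I$ and $J$ be independent with $|I|<|J|$. At most one constraint indexed by $z$ is tight for $I$, since two would force $|I|\ge4n-n\ge|J|$. If none is tight, any element of $J\setminus I$ extends $I$. If the constraint for a set $G$ is tight, then $|J\setminus G|>|I\setminus G|$, and any element of $J\setminus(I\cup G)$ extends $I$.

Now draw $z$ with independent coordinates and $\Prob[z_i\ge\ell]=2^{1-\ell}$ for $1\le\ell\le K$. Bidder $i$'s valuation is $2^{z_i}$ times the rank function of her matroid, which does not depend on the draw. Add two additive bidders who value each good at $2^K$. By Fact~\ref{fact:mye}, every auction has expected revenue at most $6n^2+2^{K+1}m$, which is at most $7n^2$ for large $K$.

For the drawn $z$, price the goods of $G^z_\ell$ at $2^\ell$ and all other goods at $2^K$. The additive bidders buy everything, so every good is sold twice. Bidder $i$ finds a demanded bundle by the greedy algorithm, scanning the goods of price at most $2^{z_i}$ in increasing order of price. The set $G^z_{z_i}$ is independent for $i$, so she ends with $3n$ goods. At most $2n$ of them lie in $G^z_{<z_i}$, and the others cost $2^{z_i}$ each. Hence $\E[\OPT^{\rm c}]\ge n^2\,\E[2^{z_1}]\ge Kn^2$.

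The ratio is thus at least $K/7=\Omega(\log m)$. Other values of $m$ are handled by adding worthless goods at price zero.
\end{proof}

In this instance every Walrasian price for one copy of each good is at least $2^K$. So capping the benchmark at Walrasian prices would not restore a constant ratio.

\begin{thebibliography}{99}\small
\bibitem{AMS} S. Alaei, A. Malekian, A. Srinivasan. On random sampling auctions for digital goods. EC 2009; arXiv:1303.4438.
\bibitem{BBHM} M.-F. Balcan, A. Blum, J. Hartline, Y. Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{J. Comput. Syst. Sci.}, 2008.
\bibitem{BBM} M.-F. Balcan, A. Blum, Y. Mansour. Item pricing for revenue maximization. EC 2008.
\bibitem{BH} M.-F. Balcan, N. Harvey. Learning submodular functions. STOC 2011.
\bibitem{BKX} S. Bhattacharya, J. Kulkarni, X. Xu. Constant-competitive prior-free auction with ordered bidders. arXiv:1212.3079.
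\bibitem{CHK} S. Chawla, J. Hartline, R. Kleinberg. Algorithmic pricing via virtual valuations. EC 2007.
\bibitem{CGL14} N. Chen, N. Gravin, P. Lu. Optimal competitive auctions. STOC 2014; arXiv:1401.0880.
\bibitem{CGL15} N. Chen, N. Gravin, P. Lu. Competitive analysis via benchmark decomposition. EC 2015; arXiv:1411.2079.
\bibitem{Dem} G. Demange. Strategyproofness in the assignment market game. Manuscript, \'Ecole Polytechnique, 1982.
\bibitem{DHKN} N. Devanur, J. Hartline, A. Karlin, T. Nguyen. Prior-independent multi-parameter mechanism design. WINE 2011.
\bibitem{DHY} N. Devanur, J. Hartline, Q. Yan. Envy freedom and prior-free mechanism design. \emph{J. Econ. Theory}, 2015.
\bibitem{FFHK} U. Feige, A. Flaxman, J. Hartline, R. Kleinberg. On the competitive ratio of the random sampling auction. WINE 2005.
\bibitem{GH} A. Goldberg, J. Hartline. Competitive auctions for multiple digital goods. ESA 2001.
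\bibitem{GHKSW} A. Goldberg, J. Hartline, A. Karlin, M. Saks, A. Wright. Competitive auctions. \emph{Games Econ. Behav.}, 2006.
\bibitem{GHW} A. Goldberg, J. Hartline, A. Wright. Competitive auctions and digital goods. SODA 2001.
\bibitem{GL} N. Gravin, P. Lu. Competitive auctions for markets with positive externalities. ICALP 2013.
\bibitem{GHKKKM} V. Guruswami, J. Hartline, A. Karlin, D. Kempe, C. Kenyon, F. McSherry. On profit-maximizing envy-free pricing. SODA 2005.
\bibitem{KLR} E. Koutsoupias, S. Leonardi, T. Roughgarden. Near-optimal multi-unit auctions with ordered bidders. arXiv:1212.2825.
\bibitem{Leo} H. Leonard. Elicitation of honest preferences for the assignment of individuals to positions. \emph{J. Polit. Econ.}, 1983.
\bibitem{LR} S. Leonardi, T. Roughgarden. Prior-free auctions with ordered bidders. STOC 2012.
\bibitem{Mye} R. Myerson. Optimal auction design. \emph{Math. Oper. Res.}, 1981.
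\bibitem{RTY} T. Roughgarden, I. Talgam-Cohen, Q. Yan. Supply-limiting mechanisms. EC 2012.
\bibitem{SS} L. Shapley, M. Shubik. The assignment game I: the core. \emph{Int. J. Game Theory}, 1971.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

We have $u_i(p\wedge p')=\max(u_i(p),u_i(p'))$ and $u_i(p\vee p')\le\min(u_i(p),u_i(p'))$. Therefore
\begin{equation}\label{eq:sub}
u_i(p\wedge p')+u_i(p\vee p')\le u_i(p)+u_i(p').
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let $S\subseteq S'$, $k\ge k'$ and $r\le r'$. Write $\pi=\pi(S,k,r)$ and $\pi'=\pi(S',k',r')$. Let $F(p)=\sum_jk_jp_j+\sum_{i\in S}u_i(p)$, and define $F'$ likewise from $S'$ and $k'$. The function $F-F'$ is nondecreasing. Using this, then \eqref{eq:sub}, and then the optimality of $\pi'$,
\[
F(\pi\wedge\pi')-F(\pi)\le F'(\pi\wedge\pi')-F'(\pi)\le F'(\pi')-F'(\pi\vee\pi')\le0.
\]
So $\pi\wedge\pi'$ also minimizes $F$ subject to $p\ge r$. Since $\pi$ is the least minimizer, $\pi\le\pi'$. The last claim of the lemma follows because $\pi(S,\mathbf 1,b^S)=b^S$.
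\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Lowering prices cannot lower utility, so $g_i\ge0$. By \eqref{eq:sub}, $g_i\le u_i(b^S)-u_i(p\vee b^S)$. The vector $b^S$ minimizes $\sum_j\pi_j+\sum_{i\in S}u_i(\pi)$. Comparing it with $p\vee b^S$ gives $\sum_{i\in S}g_i\le\sum_j\max(p_j-b^S_j,0)\le V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
We first show that
\begin{equation}\label{eq:exch}
W_X(\alpha p)-W_X(p)\le W_S(\alpha p)-W_S(p).
\end{equation}
Let $\pi$ and $\pi'$ attain the minimum in \eqref{eq:dual} for $W_S(\alpha p)$ and $W_X(p)$ respectively. Then $\pi\wedge\pi'$ is feasible for $W_X(\alpha p)$, and $\pi\vee\pi'$ is feasible for $W_S(p)$. Passing to this new pair leaves the sum of the linear terms unchanged. It does not increase the utility terms, by \eqref{eq:sub} for $i\in X$ and by monotonicity for $i\in S\setminus X$. So $W_X(\alpha p)+W_S(p)\le W_S(\alpha p)+W_X(p)$, which is \eqref{eq:exch}.

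The left side of \eqref{eq:exch} is at least
\[
\sum_{i\in X}\big(v_{i,x(i)}-\alpha p_{x(i)}-u_i(p)\big)=\sum_{i\in X}\big((1-\alpha)p_{x(i)}-e_i\big).
\]
If $y$ is the allocation of $\VCG(S,k,\alpha p)$, the right side is at most $(1-\alpha)\sum_ip_{y(i)}$. The revenue of that auction is at least $\alpha\sum_ip_{y(i)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fewer}]
Let $\pi=\pi(N,k,0)$ and $J=\{j:n_j\ge1,\ \pi_j<p_j\}$. At prices $\pi$, a bidder with $x(i)\in J$ strictly prefers $x(i)$ to the null option and to every good outside $J$ that has positive supply. So $\VCG(N,k,0)$ assigns her a good in $J$. There are $\sum_{j\in J}n_j$ such bidders and only $\sum_{j\in J}(n_j-1)$ copies, so $J$ is empty. Goods with a positive price sell out, so the revenue is $\sum_jk_j\pi_j\ge\sum_jk_jp_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bal}]
(a) Let $Y_C=|A\cap C|-\lambda|B\cap C|$. Then $\E[\gamma^{Y_C}]=((\gamma+\gamma^{-\lambda})/2)^{|C|}\le1$. By Jensen's inequality, $\E\max_CY_C\le\log_\gamma\E\sum_C\gamma^{Y_C}\le\log_\gamma|\mathcal C|$.

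(b) Let $k$ denote the supplies. For $T\subseteq T_G$, let $C(G,T)$ be the set of bidders adjacent to $T$. By K\H{o}nig's theorem,
\[
\mu(S,G)=\min_{T\subseteq T_G}\Big(\sum_{j\in T_G\setminus T}k_j+|S\cap C(G,T)|\Big).
\]
Take the $T$ that attains the minimum for $B$, and use it as an upper bound for $A$. Since $\lambda\ge1$, this gives $\mu(A,G)-\lambda\mu(B,G)\le Y_{C(G,T)}$. Now apply (a) to the family of all sets $C(G,T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bench}]
(a) The outcome of $\VCG(N,k,0)$ is envy-free, and its prices are at most $b$ by Lemma~\ref{lem:mono}.

(b) Combine (a) with Lemma~\ref{lem:fewer}, using $n_j-1\ge\max(1,n_j/2)$.

(c) Let $(p,x)$ be an envy-free outcome for the losers, and let $p'=p\wedge b$. A loser has $u_i(b)=0$, so $u_i(p')=u_i(p)$. Also $p_{x(i)}\le v_{i,x(i)}\le b_{x(i)}$, so $p'_{x(i)}=p_{x(i)}$. Lemma~\ref{lem:disc} therefore applies to $p'$ with all $e_i=0$, and gives $\VCG(N,c,\alpha p')\ge\alpha\sum_ip_{x(i)}$. The outcome of this auction is envy-free, and its prices are at most $b$ by Lemma~\ref{lem:mono}. Let $\alpha\to1$.
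\end{proof}

\end{document}
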